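\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\SH}{\mathcal{SH}}
\newcommand{\NAlg}{\mathrm{NAlg}}
\newcommand{\MGL}{\mathrm{MGL}}
\newcommand{\PMGL}{\mathrm{PMGL}}
\newcommand{\HZ}{\mathrm{H}\mathbb{Z}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\upi}{\underline{\pi}}
\newcommand{\dv}{\langle \ell\rangle}

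\title{A direct proof of May nilpotence for normed motivic spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bachmann and Hahn showed that a normed motivic spectrum with vanishing motivic homology has vanishing $\MGL$-homology, away from the residue characteristics of the base. We give a short proof, which works directly over any quasi-compact quasi-separated scheme. Its main step is an elementary calculation with norms, showing that if a prime $\ell$ is nilpotent then so is every coefficient of the $\ell$-series.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Complex cobordism detects nilpotence in ring spectra, by the theorem of Devinatz, Hopkins and Smith \cite{DHS}. May conjectured that ordinary homology is enough when the ring has power operations. For $\mathcal E_\infty$-rings his conjecture comes down to the following statement, proved by Mathew, Naumann and Noel \cite{MNN}.

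\begin{theorem*}[May nilpotence]
Every $\HZ$-acyclic $\mathcal E_\infty$-ring spectrum is $\mathrm{MU}$-acyclic.
\end{theorem*}

The motivic version of this statement is false for $\mathcal E_\infty$-rings. Bachmann and Hahn \cite{BaHa} showed that it is true for the \emph{normed spectra} of Bachmann and Hoyois \cite{BH}, which have multiplicative transfers along finite \'etale maps. Writing $\MGL$ for algebraic cobordism and $\HZ$ for Spitzweck's motivic cohomology spectrum, their two main results are as follows.

\begin{theorem}\label{thm:A}
Let $E$ be a normed spectrum over a scheme $S$, and let $\mathcal S$ consist of the primes that are not units on $S$. If $E\wedge\HZ[\mathcal S^{-1}]\simeq 0$, then $E\wedge\MGL[\mathcal S^{-1}]\simeq 0$.
\end{theorem}

\begin{theorem}\label{thm:B}
Let $E$ be a normed spectrum over a scheme $S$, and let $\ell$ be a prime that is a unit on $S$ and is nilpotent in $\pi_{0,0}E$. If $E\wedge\HZ/\ell\simeq 0$, then $E\wedge\MGL\simeq0$, and in particular $E\wedge\MGL/\ell\simeq 0$.
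\end{theorem}

In \cite{BaHa} the base is noetherian of finite dimension. Here it need only be quasi-compact and quasi-separated. The purpose of this note is to give a simpler proof of both theorems.

The idea is the following. Suppose that $\ell^kc=0$ in a normed spectrum. Taking the norm of this relation along a cyclic cover of degree $\ell$ gives
\[ \ell^{k-1}c^{\ell+1}\cdot\tr(1)=0. \]
For the standard covers, $\tr(1)$ is the power series $[\ell](x)/x$. If some coefficient of this series is not nilpotent, then inverting the first such coefficient allows us to cancel $\tr(1)$. This lowers $k$, and we reach a contradiction. So if $\ell$ is nilpotent, all the coefficients are nilpotent (Proposition~\ref{prop:nil}). On the other hand, $\HZ$ is obtained from $\MGL$ by killing the generators of the Lazard ring. Each generator is now either nilpotent or a polynomial variable in $\MGL$-homology, and killing finitely many elements of these two kinds cannot annihilate a nonzero ring.

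\begin{remark}
The proof in \cite{BaHa} builds a universal norm and transfer using equivariant motivic homotopy theory. For each height $n$ it constructs a normed spectrum $R_n$ by localizing and completing $\MGL$. It then computes the homotopy of $R_n$ and the completed $R_n$-homology of $\mathrm B\mu_\ell$, in order to split the transfer. It also uses a decomposition of $\MGL_{(\ell)}$ in terms of $\mathrm{BPGL}$, and a reduction to fields that requires normed spectra to be stable under arbitrary base change. None of these steps occurs below. The only localization at a coefficient of the $\ell$-series takes place in an ordinary commutative ring, and normed spectra are pulled back only along smooth maps. The deep input, as in \cite{BaHa}, is the Hopkins--Morel equivalence together with Spitzweck's calculation of two lines in the homotopy of $\MGL$ (Theorem~\ref{thm:HM}).
\end{remark}

\subsection{Related work}
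We use no result of \cite{BaHa}, but we owe several ideas to it: the formula for the norm of $\ell^k$, descent of vanishing by norms, and the plan of passing to a finite quotient of $\MGL$ after extending the base. The descent on $k$ goes back to \cite[Theorem 2.1]{MNN}, where operations of Rezk are used to show that $p^kc=0$ implies $p^{k-1}c^{p+1}=0$ in a $K(n)$-local $H_\infty$-algebra over Morava $E$-theory. Our Lemma~\ref{lem:norm} is that calculation with the factor $\tr(1)$ left in, which makes it valid in any Tambara functor. What we add is the observation that this factor can be cancelled by algebra alone, together with the resulting shorter route to the theorem. Related descents appear in \cite{Hahn,CSY}.

The formula for $\tr(1)$ is Quillen's \cite[\S4]{Quillen}, and the obstruction used in Lemma~\ref{lem:div} is the familiar one from \cite[\S3]{Strickland}. Tausendpfund \cite{Taus} has recently adapted Quillen's power operation methods to $\MGL$, in order to reprove cases of the Hopkins--Morel equivalence. Bachmann and Hopkins \cite[Theorem 7.2]{BaHo} have established that equivalence integrally over any base. We do not need their result, and it does not remove the hypothesis on $\ell$ from our argument, because we need $\mu_\ell$ to be \'etale.

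\subsection{Organization of the paper}
In \S\ref{sec:norms} we compute the norm of a torsion relation. In \S\ref{sec:quot} we collect what is needed about quotients of $\MGL$. The nilpotence of the coefficients of the $\ell$-series is proved in \S\ref{sec:transfer}, and the main theorems in \S\ref{sec:detect}.

\subsection{Conventions}
Schemes are quasi-compact and quasi-separated, so that $\SH(S)$ is compactly generated and its unit $\one$ is compact \cite[Appendix C]{Hoy14}. Normed spectra are normed over $\mathrm{Sm}_S$, and they form the category $\NAlg(\SH(S))$. We write $A^0(X)$ for $A^{0,0}(X)$.

Ring spectra are homotopy commutative. An \emph{orientation} of a ring spectrum $A$ is a homotopy ring map $\MGL\to A$. If $A$ is normed, no compatibility with the norms is required. We call $A$ \emph{periodic} if $\pi_{2,1}A$ contains a unit.

The Lazard ring $L$ is graded so that $L_i$ maps to $\pi_{2i,i}\MGL$. Given a prime $\ell$, we write the $\ell$-series of the universal formal group law as
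\[ [\ell](x)=x\cdot\dv(x),\qquad \dv(x)=\sum_{n\ge0}w_nx^n,\qquad w_n\in L_n,\quad w_0=\ell. \]

\section{Norms along cyclic covers}\label{sec:norms}

\subsection{The Tambara structure}
We recall some facts from \cite{BH}. Normed spectra are stable under smash products, smooth base change and localization at a prime \cite[Propositions 7.6 and 12.8]{BH}. Both $\MGL$ and the periodic oriented ring $\PMGL=\bigvee_{n\in\Z}\Sigma^{2n,n}\MGL$ are normed \cite[\S16]{BH}.

If $A$ is normed, then $A^0$ is a Tambara functor on $\mathrm{Sm}_S$ \cite[\S7.2]{BH}. Thus a finite \'etale map $p\colon Y\to X$ has an additive transfer and a multiplicative norm
\[ \tr_p,\ \Nm_p\colon A^0(Y)\to A^0(X). \]
These commute with base change, and for a split cover they are the sum and the product. The transfer is $A^0(X)$-linear, and $\Nm_p(1)=1$. For a finite \'etale $Y$-scheme $Z$ with Weil restriction $\mathrm R_pZ$, the distributive law gives
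\begin{equation}\label{eq:dist}
\Nm_p\bigl(\tr_{Z/Y}(1)\bigr)=\tr_{\mathrm R_pZ/X}(1).
\end{equation}
Taking $Z=\emptyset$ shows that $\Nm_p(0)=0$ when $p$ is surjective.

\subsection{The norm of a torsion relation}

\begin{lemma}\label{lem:norm}
Let $A\in\NAlg(\SH(S))$, let $\ell$ be a prime, and let $p\colon Y\to X$ be a $C_\ell$-torsor in $\mathrm{Sm}_S$. Put $t=\tr_p(1)$. If $c\in A^0(X)$ satisfies $\ell^kc=0$ with $k\ge1$, then
\[ \ell^{k-1}c^{\ell+1}\,t=0. \]
\end{lemma}

\begin{proof}
Write $\Nm(c)=\Nm_p(p^*c)$. Since $p$ splits after pullback to $Y$, we have $p^*\Nm(c)=p^*c^\ell$. Linearity of the transfer then gives
\[ \Nm(c)\,t=\tr_p(p^*\Nm(c))=c^\ell t. \]

The Weil restriction of $n$ copies of $Y$ is the twist by $p$ of the $C_\ell$-set of functions $C_\ell\to\{1,\dots,n\}$. This set has $n$ fixed points and $(n^\ell-n)/\ell$ free orbits. So \eqref{eq:dist} with $n=\ell^k$ reads
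\[ \Nm(\ell^k)=\ell^k+(\ell^{k\ell-1}-\ell^{k-1})\,t. \]
As $\ell^kc=0$ and $k\ell-1\ge k$, it follows that $c\,\Nm(\ell^k)=-\ell^{k-1}ct$. Therefore
\[ 0=c\,\Nm(\ell^kc)=c\,\Nm(\ell^k)\,\Nm(c)=-\ell^{k-1}c^{\ell+1}t. \qedhere \]
\end{proof}

\section{Quotients of \texorpdfstring{$\MGL$}{MGL}}\label{sec:quot}

\subsection{Generators}
Put $\nu_i=q$ if $i+1$ is a power of a prime $q$, and $\nu_i=1$ otherwise. Let $h\colon L\to\Z[b_1,b_2,\dots]$ classify the formal group law with exponential $x+\sum b_ix^{i+1}$. By Lazard's theorem \cite[Part II, \S7]{Adams}, $L$ is polynomial on elements $a_i\in L_i$, $i\geq1$, with $h(a_i)\equiv\nu_ib_i$ modulo decomposables. We may arrange that
\begin{equation}\label{eq:gens}
a_i\in(w_0,w_i)\quad\text{whenever $i+1$ is a power of $\ell$.}
\end{equation}
Indeed, modulo decomposables we have $h(w_i)\equiv(\ell^{i+1}-\ell)b_i$, so for such $i$ we have $w_i\equiv(\ell^i-1)a_i$. We can therefore replace $a_i$ by $\ell^ia_i-w_i$. We make this replacement for every prime $\ell$.

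For a set $J$ of positive integers, let
\[ Q_J=\MGL/(a_j: j\in J) \]
be the tensor product of the $\MGL$-modules $\MGL/a_j$, formed as a filtered colimit if $J$ is infinite. We write $Q_{\le N}$ when $J=\{1,\dots,N\}$, and $Q_\infty$ when $J$ contains all positive integers.

\begin{theorem}[Hopkins--Morel, Hoyois, Spitzweck]\label{thm:HM}
\leavevmode
\begin{enumerate}
\item Over any scheme $S$ there is a map $Q_\infty\to\HZ$ that is an equivalence rationally, and also $\ell$-locally for each prime $\ell$ invertible on $S$.
\item Over $\Z[1/\ell]$, the Nisnevich homotopy sheaves of $\MGL_{(\ell)}$ satisfy
\[ \upi_{2n,n}\cong L_n\otimes\Z_{(\ell)},\qquad \upi_{2n+1,n}\cong\OO^\times\otimes L_{n+1}\otimes\Z_{(\ell)}, \]
the first isomorphism being induced by $L\to\pi_{2*,*}\MGL$.
\end{enumerate}
\end{theorem}

Part (1) is \cite[Theorem 11.3]{Spi18}, which extends \cite{Hoy15}. We apply it over $\Z$ and $\Z[1/\ell]$ and pull back to $S$. Part (2) is \cite[Theorem 6.7, Corollaries 7.4 and 7.5]{Spi20}.

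\subsection{Homology of the quotients}

\begin{lemma}\label{lem:free}
Let $E$ be an oriented ring spectrum in which $\nu_j$ is invertible for all $j\in J$. If $E\wedge Q_J\simeq0$, then $E\simeq0$.
\end{lemma}

\begin{proof}
We have $\pi_{**}(E\wedge\MGL)=E_{**}[b_1,b_2,\dots]$. The action of $L$ coming from the second factor is through the right unit $L\to L[b_1,b_2,\dots]$, whose reduction modulo $L_{>0}$ is $h$ \cite[\S6]{NSO}. For degree reasons, then, $a_j$ acts as $\nu_jb_j$ plus a polynomial in $b_1,\dots,b_{j-1}$. Hence the $a_j$ with $j\in J$ and the $b_i$ with $i\notin J$ form another set of polynomial generators over $E_{**}$. Killing the $a_j$ one at a time gives
\[ \pi_{**}(E\wedge Q_J)\cong E_{**}[b_i: i\notin J]. \]
If this vanishes, then $1=0$ in $E_{**}$.
\end{proof}

\subsection{The action of a generator on its cofiber}

\begin{lemma}\label{lem:div}
Let $i,k\ge1$ and put $M=\MGL_{(\ell)}$. Over some \'etale cover of $\Spec\Z[1/\ell]$, the $M$-module map $a_i\colon\Sigma^{2i,i}M/a_i\to M/a_i$ is divisible by $\ell^k$.
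\end{lemma}

\begin{proof}
The map is null on the bottom cell $\Sigma^{2i,i}M$. It therefore factors through the top cell, by way of a class $o\in\pi_{4i+1,2i}(M/a_i)$. Consider the exact sequence of sheaves
\[ \upi_{4i+1,2i}M\longrightarrow\upi_{4i+1,2i}(M/a_i)\longrightarrow\upi_{2i,i}M\xrightarrow{\ a_i\ }\upi_{4i,2i}M. \]
By Theorem~\ref{thm:HM}(2) the last map is injective, so the second term is a quotient of $\OO^\times\otimes L_{2i+1}\otimes\Z_{(\ell)}$. Units have $\ell^k$-th roots \'etale locally, so $o$ becomes divisible by $\ell^k$ on an \'etale cover.
\end{proof}

\section{The transfer and the \texorpdfstring{$\ell$}{l}-series}\label{sec:transfer}

In this section $\ell$ is invertible on $S$, and $A\in\SH(S)$ is a periodic oriented ring spectrum. We put $B=A^0(S)$. Using a fixed unit in $\pi_{2,1}A$, we move all classes of bidegree $(2n,n)$ to degree zero. Thus Chern classes lie in $A^0$, and $w_n\in B$.

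\subsection{The transfer of 1}
Recall that a projective morphism $f\colon V\to V'$ of smooth quasi-projective $S$-schemes has a Gysin map $f_!\colon A^0(V)\to A^0(V')$; see \cite[\S3]{Deg} and \cite[\S4]{DJK}. Gysin maps are functorial and $A^0(V')$-linear, and they commute with restriction to open subschemes of $V'$. If $f$ is finite \'etale, then $f_!=\tr_f$, since both are induced by $f_*f^*\simeq f_\sharp f^*\to\id$. If $f$ is the zero section of a line bundle, then under homotopy invariance $f_!$ is multiplication by the first Chern class, and its image is the kernel of restriction to the complement of the zero section.

Fix $m\ge1$. Let $V$ and $V'$ be the total spaces of $\OO(-1)$ and $\OO(-\ell)$ on $\PP^m_S$, and let $q\colon V\to V'$ be the finite morphism $v\mapsto v^{\otimes\ell}$. Removing the zero sections gives a $\mu_\ell$-torsor $p_m\colon Y_m\to X_m$.

\begin{lemma}\label{lem:transfer}
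If $d\in B$ satisfies $d\cdot\tr_{p_m}(1)=0$ in $A^0(X_m)$, then there is a polynomial $f\in B[x]$ with
\[ \bigl(d-xf(x)\bigr)\,\dv(x)\equiv0\pmod{x^m}. \]
\end{lemma}

\begin{proof}
Both $A^0(V)$ and $A^0(V')$ are identified with $A^0(\PP^m_S)=B[x]/x^{m+1}$, where $x=c_1(\OO(-1))$. Let $s$ and $s'=qs$ be the zero sections, and put $\theta=q_!(1)$. Then
\[ x\theta=q_!(x)=q_!s_!(1)=s'_!(1)=c_1(\OO(-\ell))=x\,\dv(x), \]
so $\theta\equiv\dv(x)\pmod{x^m}$. The restriction of $\theta$ to $X_m$ is $\tr_{p_m}(1)$. Hence $d\theta$ restricts to zero on $X_m$, and is therefore a multiple of $c_1(\OO(-\ell))=x\dv(x)$. Reducing this relation modulo $x^m$ gives the claim.
\end{proof}

\subsection{Nilpotence of the coefficients}

\begin{proposition}\label{prop:nil}
Suppose that $A$ is also normed, and that $\mu_\ell\cong C_\ell$ over $S$. If $\ell$ is nilpotent in $B$, then every $w_n$ is nilpotent in $B$.
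\end{proposition}

\begin{proof}
Otherwise let $w_n$ be the first coefficient that is not nilpotent, so that $B'=B[w_n^{-1}]$ is nonzero. In $B'[[x]]$ we can write $\dv(x)=x^nu-\epsilon$, with $u$ a unit and $\epsilon$ nilpotent. If $\epsilon^e=0$, then $\dv(x)$ divides $(x^nu)^e-\epsilon^e=x^{ne}u^e$. Thus $\dv(x)$ divides $x^r$ in $B'[[x]]$, where $r=ne$.

Let $k\ge1$ be minimal with $\ell^k=0$ in $B'$, and choose a power $c$ of $w_n$ with $\ell^kc=0$ in $B$. By Lemma~\ref{lem:norm}, the element $d=\ell^{k-1}c^{\ell+1}$ annihilates $\tr_{p_{r+1}}(1)$. Lemma~\ref{lem:transfer} gives $(d-xf(x))\dv(x)\equiv0\pmod{x^{r+1}}$ for some $f$, and hence
\[ \bigl(d-xf(x)\bigr)\,x^r\equiv0\pmod{x^{r+1}}\quad\text{in }B'[[x]]. \]
So $d=0$ in $B'$. Since $c$ is a unit in $B'$, we get $\ell^{k-1}=0$ there, contrary to the choice of $k$.
\end{proof}

\section{Detecting vanishing}\label{sec:detect}

\subsection{Two vanishing criteria}

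\begin{lemma}\label{lem:koszul}
Let $C$ be an $\mathcal E_\infty$-ring in $\SH(S)$, and let $c_1,\dots,c_N\in\pi_{2*,*}C$. Suppose that each $c_i$ acts by zero on the $C$-module $C/c_i$. If the unit $u\colon C\to K=C/(c_1,\dots,c_N)$ is null, then $K\simeq0$.
\end{lemma}

\begin{proof}
If a module $M$ has $C/c_i$ as a tensor factor, then $c_i$ acts by zero on $M$, so $M\to M\otimes_CC/c_i$ is a split monomorphism. Applying this $N$ times shows that $\id\otimes u\colon K\to K\otimes_CK$ is a split monomorphism. It is also null.
\end{proof}

\begin{lemma}\label{lem:etale}
A normed spectrum $E$ over $S$ that vanishes on an \'etale cover of $S$ is zero.
\end{lemma}

\begin{proof}
Over the henselization of $S$ at a point, the cover is refined by a finite \'etale surjection. Spreading out, we find a Nisnevich cover of $S$ by schemes $S'$, each admitting a finite \'etale surjection $f\colon W\to S'$ with $E|_W\simeq0$. In $E^0(S')$ we then have $1=\Nm_f(1)=\Nm_f(0)=0$. So $E$ vanishes on a Nisnevich cover, and hence on $S$.
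\end{proof}

\subsection{Proof of the main theorems}
Both theorems follow from one $\ell$-local statement.

\begin{theorem}\label{thm:local}
Let $E\in\NAlg(\SH(S))$, and let $\ell$ be a prime invertible on $S$. If $E\wedge\HZ_{(\ell)}\simeq0$, then $E\wedge\MGL_{(\ell)}\simeq0$.
\end{theorem}

\begin{proof}
Replace $E$ by the normed spectrum $(E\wedge\PMGL)_{(\ell)}$, which has $E\wedge\MGL_{(\ell)}$ as a summand. Now $E$ is $\ell$-local, periodic and oriented, and $E\wedge Q_\infty\simeq0$ by Theorem~\ref{thm:HM}(1). We must show that $E\simeq0$.

Every $\nu_j$ is invertible in $E[1/\ell]$, so $E[1/\ell]\simeq0$ by Lemma~\ref{lem:free}. Since $\one$ is compact, there are integers $k,N\geq1$ such that $\ell^k=0$ in $\pi_{0,0}E$ and the unit $\one\to E\wedge Q_{\le N}$ is null. By Lemma~\ref{lem:etale} we are free to replace $S$ by an \'etale cover. So we may assume that $\mu_\ell\cong C_\ell$, and that the conclusion of Lemma~\ref{lem:div} holds over $S$ for this $k$ and all $i\le N$.

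Let $C=E\wedge\MGL$, oriented by the \emph{second} factor, so that $E\wedge Q_J=C/(a_j:j\in J)$. For $i\le N$, the action of $a_i$ on $C/a_i$ is divisible by $\ell^k$, and is therefore zero. Lemma~\ref{lem:koszul} now gives
\[ E\wedge Q_{\le N}\simeq0. \]

The spectrum $C$ is normed and periodic, and $\ell$ is nilpotent in it. By Proposition~\ref{prop:nil} and \eqref{eq:gens}, $a_i$ is nilpotent in $\pi_{2*,*}C$ whenever $i+1$ is a power of $\ell$. For such $i$, a $C$-module $M$ with $M/a_i\simeq0$ is zero, because $a_i$ acts on it both invertibly and nilpotently. Removing these generators one at a time, we obtain
\[ E\wedge Q_J\simeq0,\qquad J=\{\,1\le j\le N: j+1\text{ is not a power of }\ell\,\}. \]
For $j\in J$ the integer $\nu_j$ is prime to $\ell$. Hence $E\simeq0$ by Lemma~\ref{lem:free}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Multiplication by $\ell$ on $E\wedge\HZ$ is both invertible and nilpotent, so $E\wedge\HZ\simeq0$. Since $\ell$ is nilpotent in $\pi_{0,0}E$, the spectrum $E$ is $\ell$-local. Theorem~\ref{thm:local} therefore gives $E\wedge\MGL\simeq E\wedge\MGL_{(\ell)}\simeq0$.
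\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
It suffices to show that $E\wedge\MGL[\mathcal S^{-1}]$ vanishes after localizing at each prime ideal of $\Z[\mathcal S^{-1}]$. At a prime $\ell\notin\mathcal S$ this is Theorem~\ref{thm:local}. At the zero ideal, Theorem~\ref{thm:HM}(1) shows that $E\wedge\MGL_\Q\wedge Q_\infty\simeq0$, and Lemma~\ref{lem:free} applied to $E\wedge\MGL_\Q$ gives $E\wedge\MGL_\Q\simeq0$.
\end{proof}

\end{document}
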